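\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\parskip=\smallskipamount

\title{\bfseries Large antipodal sets of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every $k\ge1$ and $n\ge2^k$ there is a polytope with $n$ vertices, of
dimension $O(k\log\log(k+3)\cdot\log n)$, in which any $k+1$ vertices span a
simplex onto which the whole polytope retracts affinely.

Thus the largest antipodal sets of rank $k$ in $\R^d$ have
$2^{d/k^{1+o(1)}}$ points when $d$ is large compared to $k$. This answers the
higher rank version of Klee's problem, posed by Nasz\'odi, Szil\'agyi \&
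Weiner, up to a factor of order $\log\log k$ in the exponent: their volume
bound is nearly sharp, while constructions from perfect hash codes are not.

As a consequence we determine, up to the same factor, the embedding dimension
of the abstain loss for every abstention cost $\alpha\ge\frac12$ and all large
numbers $n$ of labels. For $\alpha=\frac12$ it is exactly
$\lceil\log_2n\rceil$.
\end{abstract}

\section{Introduction.}

A set $X\subseteq\R^d$ is \emph{antipodal} if any two of its points lie on two
distinct parallel supporting hyperplanes of $\conv X$. Klee \cite{Kl} asked how
large such a set can be. Danzer \& Gr\"unbaum \cite{DG} proved that the answer
is $2^d$, the number of vertices of the cube.

Nasz\'odi, Szil\'agyi \& Weiner \cite{NSW} call $X$ \emph{antipodal of rank
$k$} if for any $k+1$ of its points there is an affine map from $\conv X$ to a
$k$-simplex that takes these points to the $k+1$ vertices. Rank $1$ is Klee's
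notion. They asked for the largest size $A(d,k)$ of such a set in $\R^d$. In
the language of general probabilistic theories, $A(d,k)$ is the largest number
of states in a $d$-dimensional state space such that any $k+1$ of them can be
told apart with certainty by one measurement. In this form the question was
studied by Lami, Goldwater \& Adesso \cite{LGA}.

It is shown in \cite{NSW} that $A(d,k)$ grows exponentially with $d$ for every
fixed $k$, so the quantity of interest is the \emph{rate}
$\frac1d\log_2A(d,k)$ for large $d$. Their upper bound comes from a volume
argument and is of order $1/k$. Their lower bound comes from perfect hash
codes. With random codes over the best alphabet, which has about $k^2$ letters,
that method gives a rate of order $1/k^3$. In Section~\ref{sec:rank} we review
the upper bound, and we explain why a whole class of constructions, including
hash codes in products of simplices, cannot get beyond $(\log k)/k^2$.

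We show that the volume bound has the correct power of $k$. Put
\[
 \lambda(k)\ :=\ \log_2\log_2(k+3).
\]
Our main result, proved in Section~\ref{sec:general}, gives an absolute
constant $C$ such that
\[
 \frac1{C\,k\,\lambda(k)}\ \le\ \liminf_{d\to\infty}\frac{\log_2A(d,k)}d\ \le\
 \limsup_{d\to\infty}\frac{\log_2A(d,k)}d\ \le\ \frac{\log_2e}k ,
\]
where the last inequality is the one from \cite{NSW}. We do not know whether
the factor $\lambda(k)$ is needed.

Our polytopes are projections of a simplex that keep its $k$-skeleton, together
with a retraction onto each $k$-face. The projection has two parts. The first
consists of random codes with geometrically decreasing alphabets
(Section~\ref{sec:codes}). It provides approximate retractions, in which each
of the $k+1$ points uses a code of its own, chosen according to how strongly
the other points interfere with it. The second part makes these retractions
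exact (Section~\ref{sec:proj}). It comes from the theorem of Kashin \cite{Ka}
and Garnaev \& Gluskin \cite{GG}, which Linial \& Novik \cite{LN} used to
construct centrally symmetric neighborly polytopes. Hashing at several scales
is a familiar device in sparse recovery; see Gilbert, Strauss, Tropp \&
Vershynin \cite{GSTV}.

The same geometry governs a question in statistical learning. Ramaswamy, Tewari
\& Agarwal \cite{RTA} found a piecewise linear convex surrogate of dimension
$\lceil\log_2n\rceil$ for classification with $n$ labels and the option to
abstain at cost $\frac12$. Finocchiaro, Frongillo \& Waggoner \cite{FFW}
introduced the embedding dimension of a loss in order to study such savings,
and left its value for the abstain loss open. In Section~\ref{sec:abstain} we
show that this is the problem of antipodal sets again, with the rank determined
by the cost of abstaining.

\section{Antipodal sets of higher rank.}\label{sec:rank}

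Throughout, $k\ge1$ and $[n]=\{1,\ldots,n\}$. In barycentric coordinates on the
simplex, the definition reads as follows. A finite set $X\subseteq\R^d$ with at
least $k+1$ points is antipodal of rank $k$ if for every $(k+1)$-subset
$K\subseteq X$ there are affine functions $f_x$, $x\in K$, with
\begin{equation}\label{eq:def}
 f_x\ge0\ \text{ on }X,\qquad f_x(x)=1,\qquad \sum_{x\in K}f_x\equiv1 .
\end{equation}
Then $f_x$ vanishes on $K\setminus\{x\}$. Every subset of $X$ with at least
$k+1$ points is again antipodal of rank $k$.

\begin{Proposition}\label{prop:upper}
\textbf{\upshape(Volume bound \cite{DG,NSW})}\\
$A(d,k)\le k\,(1+\frac1k)^d$.
\end{Proposition}

\begin{proof}
We may assume that $P=\conv X$ is $d$-dimensional. For $x\in X$ let
$P_x=\frac1{k+1}(x+kP)\subseteq P$. Given $K$ as above, we have
$f_x>\frac1{k+1}$ in the interior of $P_x$ for each $x\in K$. Hence no point is
interior to $k+1$ of the polytopes $P_x$. Comparing volumes gives
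$|X|\,(\frac k{k+1})^d\le k$.
\end{proof}

The easiest way to ensure $f_x\ge0$ is to place $X$ in the non-negative
orthant, and to use only non-negative combinations of the coordinates. A
perfect hash code, viewed as a set of vertices of a product of simplices, works
in this way. But then the support of a point of $X$ is never contained in the
union of the supports of $k$ others. By a theorem of D'yachkov \& Rykov
\cite{DR}, such \emph{cover-free} families have rate $O((\log k)/k^2)$ for
$k\ge2$. So we will need functions whose non-negativity on $X$ does not follow
from the signs of their coefficients.

\section{Projections.}\label{sec:proj}

We regard $\R^n$ as the space of functions on $[n]$. A projection of the
$(n-1)$-simplex can be described by the subspace of those functions that are
affine on its image.

\begin{Lemma}\label{lem:space}~\\
Let $n\ge m\ge k+1$, and let $V\subseteq\R^n$ be a linear subspace that contains
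the constants. Suppose that for every $m$-set $K\subseteq[n]$ there are
$f_i\in V$, $i\in K$, with
\begin{equation}\label{eq:sub}
 f_i\ge0,\qquad f_i(i)=1,\qquad \sum_{i\in K}f_i\le1 .
\end{equation}
Then there is an antipodal set of rank $k$ with $n$ points in dimension
$\dim V-1$.
\end{Lemma}

\begin{proof}
Choose a basis $1,v_1,\ldots,v_d$ of $V$, and put
$x_j=(v_1(j),\ldots,v_d(j))$. Every member of $V$ is an affine function of
$x_j$. Given $k+1$ indices, extend them to an $m$-set, keep the $k+1$ functions
that belong to them, and add to one of these the difference between $1$ and
their sum. This yields \eqref{eq:def}. In particular, the points $x_j$ are
distinct.
\end{proof}

\begin{Proposition}\label{prop:kgg}
\textbf{\upshape(Kashin \cite{Ka}, Garnaev \& Gluskin \cite{GG})}\\
There is an absolute constant $C_0$ such that for $1\le p<n$ some subspace
$N\subseteq\R^n$ of codimension at most $p$ satisfies
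\[
 \|v\|_2\ \le\ C_0\sqrt{\frac{\ln(en/p)}p}\;\|v\|_1\qquad\text{for all }v\in N.
\]
\end{Proposition}

We need the dual form of this result. It is a version of the interpolation
lemma of Cand\`es \& Tao \cite{CT}.

\begin{Lemma}\label{lem:interpolate}~\\
For $n\ge m\ge2$ there is a subspace $U\subseteq\R^n$ of dimension
$O(m\log n)$ with the following property. If $|L|\le2m$, then every
$a\in\R^L$ extends to a function $\varphi\in U$ with
\[
 |\varphi(l)|\ \le\ \frac{\|a\|_2}{4\sqrt m}\qquad\text{for all }l\in[n]\setminus L.
\]
\end{Lemma}

\begin{proof}
Apply Proposition~\ref{prop:kgg} with $p=\lceil36\,C_0^2\,m\ln(en)\rceil$, or
take $N=\{0\}$ if $p\ge n$. Put $U=N^\perp$. Write $v_L$ and $v_{\bar L}$ for
the restrictions of $v$ to $L$ and to its complement. For $v\in N$ we have
\[
 6\sqrt m\,\|v\|_2\ \le\ \|v\|_1\ \le\ \sqrt{2m}\,\|v\|_2+\|v_{\bar L}\|_1 ,
\]
and thus $4\sqrt m\,\|v\|_2\le\|v_{\bar L}\|_1$. Therefore
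$v_{\bar L}\mapsto-\langle a,v_L\rangle$ is a well-defined linear functional on
$\{v_{\bar L}:v\in N\}$, of norm at most $\|a\|_2/(4\sqrt m)$ with respect to
$\|\cdot\|_1$. By the Hahn--Banach theorem it is the scalar product with a
vector whose entries obey this bound. Together with $a$, that vector forms a
function $\varphi$ orthogonal to $N$.
\end{proof}

The space $U$ turns approximate solutions of \eqref{eq:sub} into exact ones.

\begin{Lemma}\label{lem:correct}
\textbf{\upshape(Correction)}\\
Let $K\subseteq L\subseteq[n]$ with $|K|=m$ and $|L|\le2m$. For $i\in K$ let
$h_i\in\R^n$ be non-negative with $h_i(i)=1$, and let $c_i\ge0$. Assume that
\begin{align}
 \sum_{j\in L\setminus\{i\}}h_i(j)^2\ &\le\ m\,c_i^2
   &&\text{for all }i\in K,\label{eq:inside}\\
 \sum_{i\in K}\big(h_i(l)+2c_i\big)\ &\le\ 1
   &&\text{for all }l\notin L.\label{eq:outside}
\end{align}
Then there are $\varphi_i\in U$ such that the functions
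$f_i=h_i+c_i-\varphi_i$ satisfy \eqref{eq:sub}.
\end{Lemma}

\begin{proof}
Define $a\in\R^L$ by $a(i)=c_i$, and $a(j)=h_i(j)+c_i$ for $j\ne i$. By
\eqref{eq:inside} we have $\|a\|_2\le c_i\sqrt m+c_i\sqrt{2m}\le4c_i\sqrt m$. So
Lemma~\ref{lem:interpolate} extends $a$ to some $\varphi_i\in U$ with
$|\varphi_i|\le c_i$ outside $L$. On $L$, the function $f_i$ is the indicator
of $i$. Outside $L$ we have $0\le f_i\le h_i+2c_i$, and \eqref{eq:outside}
applies.
\end{proof}

\section{Random codes.}\label{sec:codes}

A \emph{layer} is an array of $D$ rows with $q$ \emph{cells} in each row. Every
$j\in[n]$ picks one cell from each row, uniformly and independently. Each cell
gives a function on $[n]$, the indicator of the set of those $j$ that pick it.

\subsection{One layer.}\label{subsec:one}

Take $q=16m$ and $D=\lceil24\,m\ln n\rceil$. Let $h_i(j)$ be the fraction of the
rows in which $i$ and $j$ pick the same cell. For $i\ne j$, the Chernoff bound
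shows that $h_i(j)\ge\frac1{4m}$ has probability at most
$(e/4)^{D/(4m)}<n^{-2}$. So there is an outcome in which this never happens.
Then Lemma~\ref{lem:correct} applies with $L=K$ and $c_i=\frac1{4m}$. With
$m=k+1$, Lemma~\ref{lem:space} yields antipodal sets of rank $k$ with $n$
points in dimension $O(k^2\log n)$, for all $n\ge k+1$.

To save a factor of nearly $k$, we would like to use only $O(\log n)$ rows.
Then the cells of some $i\in K$ may all be picked by other members of $K$.
However, this can happen only to a small part of $K$. These few elements can
afford larger values of $c_i$, so they can move on to a layer with shorter
rows, and more of them.

\subsection{Many layers.}

Let $m=8^{R-1}$ with an integer $R\ge2$, and let $n\ge2^m$. Note that
$R+1\le m$. Put $B=\lceil2^{13}\log_2n\rceil$. For $r=0,\ldots,R$ put
\[
 q_r=\frac{2^{70}m}{8^r},\qquad
 D_r=\Big\lceil\frac{8^rB}{r+1}\Big\rceil,\qquad
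 t_r=2^8\cdot4^r,\qquad
 \varepsilon_r=2^{-r-48}.
\]
We take independent layers, where layer $r$ has $D_r$ rows of $q_r$ cells. The
total number of cells is
\begin{equation}\label{eq:cells}
 \sum_{r=0}^Rq_rD_r\ \le\ 2^{71}mB\sum_{r=0}^R\frac1{r+1}
 \ =\ O\big(m\,\lambda(m)\log n\big).
\end{equation}

Let $C_r(j)$ be the set of the $D_r$ cells that $j$ picks in layer $r$. For
$J\subseteq[n]$ and real $t>0$, let $Z_r(J,t)$ be the set of cells of layer $r$
that are picked by at least $t$ members of $J$. Call the pair $(J,t)$
\emph{$r$-light} if $|J|\le2m$ and
\[
 \text{either}\quad t=1,\ \ |J|\le\varepsilon_rq_r,
 \qquad\text{or}\quad t=t_r,\ \ |J|\le t_rq_r/16 .
\]
This property is inherited by subsets of $J$. An element $i$ of a set
$L\subseteq[n]$ is \emph{$r$-blocked in $L$} if there is an $r$-light pair
$(J,t)$ with
\[
 J\subseteq L\setminus\{i\}\qquad\text{and}\qquad
 |C_r(i)\cap Z_r(J,t)|>D_r/4 .
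\]

Finally, for an $m$-set $K$ and a map $\rho:K\to\{0,\ldots,R\}$, put
$K_r=\{i\in K:\rho(i)\ge r\}$, and define the \emph{weight} of $l\notin K$ as
\[
 w_\rho(l)\ =\ \sum_{r=0}^R\frac1{D_r}\sum_{z\in C_r(l)}
 \min\Big\{t_r,\ \big|\{i\in K_r:z\in C_r(i)\}\big|\Big\}.
\]
The weight does not decrease if $\rho$ is increased.

\begin{Proposition}\label{prop:random}~\\
With positive probability the following three statements hold.
\begin{itemize}
\item[\upshape(i)] $|Z_r(J,t/2)|\le\varepsilon_rq_rD_r$ for every $r$ and every
$r$-light pair $(J,t)$.
\item[\upshape(ii)] For every $L$ with $|L|\le2m$, the sum of $8^r$ over all
pairs $(i,r)$ such that $i$ is $r$-blocked in $L$ is at most $m$.
\item[\upshape(iii)] For every $m$-set $K$ and every $\rho$ with
$\sum_{i\in K}8^{\rho(i)}\le9m$, fewer than $m$ elements $l\notin K$ have
$w_\rho(l)>\frac14$.
\end{itemize}
\end{Proposition}

\begin{proof}
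We will use that $[n]$ has at most $n^{2m}$ subsets of size at most $2m$, and
that $2^{2m}\le n^2$.

\textbf{(i)} For $t=1$ we always have
$|Z_r(J,\frac12)|\le|J|D_r\le\varepsilon_rq_rD_r$. Now fix $r$ and a light pair
with $t=t_r$, drop the index $r$, and put $s=\lceil\varepsilon qD\rceil$. The
probability that each of $s$ given cells is picked by at least $t/2$ members of
$J$ is at most
\[
 \bigg(\binom{|J|}{t/2}q^{-t/2}\bigg)^{s}\ \le\
 \Big(\frac{2e|J|}{tq}\Big)^{ts/2}\ \le\ 2^{-ts/2}.
\]
Indeed, if we prescribe $t/2$ members for each cell, then the resulting
requirements are either contradictory or independent. The number of sets of $s$
cells is at most $(e/\varepsilon)^s\le2^{(r+50)s}\le2^{ts/4}$. Moreover,
\[
 \frac{ts}4\ \ge\ \frac{t\varepsilon qD}4\ \ge\ 2^{28}\,\frac{2^r}{r+1}\,mB\ \ge\ mB .
\]
Summing over $r$ and $J$, we see that (i) fails with probability at most
$m\,n^{2m}2^{-mB}\le n^{-m}$.

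\textbf{(ii)} Consider an outcome in which (ii) fails for some $L$. Choose a set
$\Pi$ of at most $m+1$ blocked pairs $(i,r)$ with $\sum_\Pi8^r>m$. For each of
them choose a light pair $(J_{i,r},t_{i,r})$ that shows that it is blocked. For
$W\subseteq L$ and $(i,r)\in\Pi$ put
\[
 Y_{i,r}\ =\ \begin{cases}
 |C_r(i)\cap Z_r(J_{i,r}\cap W,\,t_{i,r}/2)|&\text{if }i\notin W,\\
 0&\text{if }i\in W.\end{cases}
\]
Let $W$ be a uniformly random subset of $L$, while the layers stay fixed. A cell
of $Z_r(J_{i,r},t_{i,r})$ belongs to $Z_r(J_{i,r}\cap W,t_{i,r}/2)$ with
probability at least $\frac12$. This event is independent of $i\notin W$,
because $i\notin J_{i,r}$. So the average of $Y_{i,r}$ is at least $D_r/16$, and
some $W$ satisfies
\begin{equation}\label{eq:split}
 \sum_\Pi(r+48)\,Y_{i,r}\ \ge\ \frac1{16}\sum_\Pi(r+48)\,D_r .
\end{equation}

Now fix $L$, $W$, $\Pi$ and the light pairs, and let the layers be random. We
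bound the probability that both (i) and \eqref{eq:split} hold. Condition on the
cells picked by the members of $W$. This determines the sets
$Z_r(J_{i,r}\cap W,t_{i,r}/2)$. We may assume that each of them has at most
$\varepsilon_rq_rD_r$ cells, since otherwise (i) fails. The variables $Y_{i,r}$
are now independent. Each is a sum of independent indicators, one for each row,
whose probabilities $p_a$ add up to at most $\varepsilon_rD_r$. Hence
\[
 \E\,2^{(r+48)Y_{i,r}}\ \le\ \prod_a\Big(1+\frac{p_a}{\varepsilon_r}\Big)
 \ \le\ e^{D_r}\ \le\ 2^{2D_r}.
\]
By Markov's inequality, \eqref{eq:split} has probability at most
\[
 2^{-\sum_\Pi(r+16)D_r/16}\ \le\ 2^{-B\sum_\Pi8^r/16}\ \le\ 2^{-mB/16}
 \ \le\ n^{-512m}.
\]
There are at most $n^{2m}$ choices for $L$ and $n^2$ for $W$. For each member of
$\Pi$ with its light pair there are at most
$2m\cdot m\cdot2^{2m}\cdot2\le n^4$ choices. This makes at most $n^{6m+6}$
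choices in all. So the probability that (i) holds and (ii) fails is at most
$n^{-m}$.

\textbf{(iii)} Fix $K$ and $\rho$, and condition on the cells picked by the
members of $K$. The weights $w_\rho(l)$, $l\notin K$, are then independent. Each
is a sum of independent terms, one for each row. A term from layer $r$ lies
between $0$ and
\[
 \frac{t_r}{D_r}\ \le\ \frac{2^8(r+1)}{2^rB}\ \le\ \frac{2^8}B\ =:\ b .
\]
Further,
\[
 \E\,w_\rho(l)\ \le\ \sum_{r=0}^R\frac{|K_r|}{q_r}
 \ =\ \frac1{2^{70}m}\sum_{i\in K}\sum_{r\le\rho(i)}8^r
 \ \le\ \frac{18}{2^{70}}\ <\ \frac1{16}.
\]
Since $2^x\le1+x$ on $[0,1]$, we obtain
$\E\,2^{w_\rho(l)/b}\le e^{1/(16b)}\le2^{1/(8b)}$. Thus $w_\rho(l)>\frac14$ has
probability at most $2^{-1/(8b)}\le n^{-4}$. There are at most $n^m$ choices
each for $K$, for $\rho$, and for a set of $m$ elements $l$. So (iii) fails with
probability at most $n^{3m}n^{-4m}=n^{-m}$.

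The three bounds add up to less than $1$.
\end{proof}

\section{The general construction.}\label{sec:general}

We can now prove our main theorem.

\begin{Theorem}\label{thm:main}~\\
There is an absolute constant $C$ such that for all $k\ge1$ and $n\ge2^k$ there
exists an antipodal set of rank $k$ with $n$ points in dimension at most
$C\,k\,\lambda(k)\log_2n$.
\end{Theorem}

\begin{proof}
Let $m$ be the least power of $8$ with $m\ge k+1$. Then $8\le m\le8k$. We may
assume that $n\ge2^m$: otherwise we construct $n^8$ points and keep $n$ of them.
Fix layers as in Proposition~\ref{prop:random}. Let $V\subseteq\R^n$ be spanned
by the constants, the functions given by the cells, and the space $U$ of
Lemma~\ref{lem:interpolate}. By \eqref{eq:cells} we have
$\dim V=O(k\,\lambda(k)\log n)$.

Let $K$ be an $m$-subset of $[n]$. By Lemmas~\ref{lem:space}
and~\ref{lem:correct}, it suffices to find a set $L$, functions $h_i\in V$ and
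numbers $c_i$ as in Lemma~\ref{lem:correct}. We first choose $L$ and assign a
layer to each $i\in K$. Then we define $h_i$ and check \eqref{eq:inside}.
Finally we check \eqref{eq:outside}.

\textbf{(A)} For $K\subseteq L$ with $|L|\le2m$ and for $i\in K$, let
$\rho_L(i)$ be the least $r$ such that $i$ is not $r$-blocked in $L$. Such an
$r$ exists by (ii), since $8^R>m$. If $\rho_L(i)>0$, then $i$ is
$(\rho_L(i)-1)$-blocked. So (ii) also gives
\begin{equation}\label{eq:budget}
 \sum_{i\in K}8^{\rho_L(i)}\ \le\ m+8m\ =\ 9m .
\end{equation}

\textbf{Claim 1.} \emph{There is a set $L\supseteq K$ with $|L|<2m$ such that
$w_{\rho_L}(l)\le\frac14$ for all $l\notin L$.}

Start with $L=K$. As long as $|L|<2m$ and some $l\notin L$ has
$w_{\rho_L}(l)>\frac14$, add one such $l$ to $L$. An element that is $r$-blocked
remains so when $L$ grows. Hence neither $\rho_L$ nor any weight decreases
during this process. If we reached $|L|=2m$, then all $m$ added elements would
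have weight greater than $\frac14$ with respect to the final map $\rho_L$. By
\eqref{eq:budget} this contradicts (iii). So the process stops earlier, and
Claim~1 follows.

Fix this set $L$, write $\rho=\rho_L$, and put
\[
 c_i\ :=\ \frac{8^{\rho(i)}}{64\,m}\qquad\text{for }i\in K .
\]

\textbf{(B)} Fix $i\in K$ and put $r=\rho(i)$. In this part we write
$q,D,t,\varepsilon$ for $q_r,D_r,t_r,\varepsilon_r$.

\textbf{Claim 2.} \emph{There are a set of cells $E_i\subseteq C_r(i)$ with
$|E_i|\ge D/2$, and a set $J$ with
$K_r\setminus\{i\}\subseteq J\subseteq L\setminus\{i\}$, such that}
\begin{itemize}
\item[(a)] \emph{every $j\in L\setminus\{i\}$ picks at most
$D/(\varepsilon q)$ cells of $E_i$;}
\item[(b)] \emph{every $j\in L\setminus(J\cup\{i\})$ picks at most $32D/q$ cells
of $E_i$;}
\item[(c)] \emph{every cell of $E_i$ is picked by fewer than $t$ members of
$J$.}
\end{itemize}

We use two greedy procedures. The first starts with $J'=\emptyset$. As long as
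some $j\in L\setminus\{i\}$ picks more than $D/(\varepsilon q)$ cells of
$C_r(i)\setminus Z_r(J',1)$, we add it to $J'$. Since $C_r(i)$ has $D$ cells, we
end with $|J'|\le\varepsilon q$. So $(J',1)$ is $r$-light.

The second starts with $J=K_r\setminus\{i\}$. By \eqref{eq:budget} this set has
at most $9m/8^r\le tq/32$ elements. As long as some
$j\in L\setminus(J\cup\{i\})$ picks more than $32D/q$ cells of
$C_r(i)\setminus Z_r(J,t)$, we add it to $J$. Every step raises
\[
 \sum_{z\in C_r(i)}\min\Big\{t,\ \big|\{j\in J:z\in C_r(j)\}\big|\Big\}
\]
by more than $32D/q$, and this sum never exceeds $tD$. So there are at most
$tq/32$ steps, and in the end $(J,t)$ is $r$-light.

Now put $E_i=C_r(i)\setminus\big(Z_r(J',1)\cup Z_r(J,t)\big)$. Since $i$ is not
$r$-blocked in $L$, each of the two sets removes at most $D/4$ cells.
Properties (a) and (b) are the stopping conditions, and (c) holds by
definition. This proves Claim~2.

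Let $h_i\in V$ be the average of the functions given by the cells of $E_i$, that
is,
\[
 h_i(j)\ =\ \frac{|E_i\cap C_r(j)|}{|E_i|}.
\]
Then $h_i\ge0$ and $h_i(i)=1$. By (a), the values of $h_i$ on $J$ are at most
$2/(\varepsilon q)$, and by (c) they add up to at most $t$. By (b), its other
values on $L\setminus\{i\}$ are at most $64/q$. Using
$t/\varepsilon=2^{56}\,8^r$ and $q=2^{70}m/8^r$, we get
\[
 \sum_{j\in L\setminus\{i\}}h_i(j)^2\ \le\
 \frac{2t}{\varepsilon q}+2m\Big(\frac{64}q\Big)^2
 \ =\ \big(2^{-13}+2^{-127}\big)\frac{64^r}m
 \ \le\ 2^{-12}\,\frac{64^r}m\ =\ m\,c_i^2 .
\]
This is \eqref{eq:inside}.

\textbf{(C)} Let $z$ be a cell of layer $r$. Every $i$ with $z\in E_i$ belongs
to $K_r$ and picks $z$. If there is such an $i$, then by (c) at most $t_r$
members of $K_r$ pick $z$. So the number of these $i$ is at most
\[
 \min\Big\{t_r,\ \big|\{j\in K_r:z\in C_r(j)\}\big|\Big\}.
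\]
For each of them, the cell $z$ enters $h_i$ with the coefficient
$1/|E_i|\le2/D_r$. Hence $\sum_{i\in K}h_i(l)\le2w_\rho(l)$ for $l\notin L$. By
Claim~1 and \eqref{eq:budget},
\[
 \sum_{i\in K}\big(h_i(l)+2c_i\big)\ \le\ \frac12+\frac{18}{64}\ <\ 1 .
\]
This is \eqref{eq:outside}.
\end{proof}

Together with Proposition~\ref{prop:upper}, this gives the bounds stated in the
introduction.

\begin{Corollary}~\\
For $k\ge1$ and $d\ge C\,k^2\lambda(k)$,
\[
 2^{\lfloor d/(Ck\lambda(k))\rfloor}\ \le\ A(d,k)\ \le\ k\,e^{d/k}.
\]
\end{Corollary}

\section{The embedding dimension of the abstain loss.}\label{sec:abstain}

Suppose that we have to predict a label $y\in[n]$. We may report a label, or we
may abstain by reporting $\bot$. The \emph{abstain loss} with cost $\alpha$ is
\[
 \ell(y,y)=0,\qquad \ell(j,y)=1\ \text{ for }j\in[n]\setminus\{y\},\qquad
 \ell(\bot,y)=\alpha .
\]
We assume that $\frac12\le\alpha<1-\frac1n$, and put $\beta=1-\alpha$ and
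$\kappa=\alpha/\beta\ge1$.

Following \cite{FFW}, an \emph{embedding} of this loss in $\R^d$ consists of
non-negative piecewise linear convex functions $F_y$ on $\R^d$, one for each
label, and of points $u_j$, one for each report, with two properties. First,
$F_y(u_j)=\ell(j,y)$. Second, for every probability distribution $p$ on $[n]$, a
report $j$ has least expected loss if and only if $u_j$ minimizes
$\sum_yp_yF_y$. Given the first property, the second says that
\begin{equation}\label{eq:risk}
 \sum_yp_yF_y(u)\ \ge\ 1-\max\{\beta,p_1,\ldots,p_n\}
 \qquad\text{for all }p\text{ and }u,
\end{equation}
because the right-hand side is the least expected loss of a report. The
\emph{embedding dimension} $e(n,\alpha)$ is the least $d$ for which there is an
embedding.

Let $\delta(n,k)$ be the least dimension of an antipodal set of rank $k$ with
$n$ points.

\begin{Proposition}\label{prop:embed}~\\
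$\delta(n,\lfloor\kappa\rfloor)\ \le\ e(n,\alpha)\ \le\
\delta(n,\lceil\kappa\rceil)+1$.
\end{Proposition}

\begin{proof}
\textbf{(1)} Consider an embedding, and a set $K$ of
$\lfloor\kappa\rfloor+1=\lfloor1/\beta\rfloor$ labels. Apply \eqref{eq:risk} to
the uniform distribution on $K$. It shows that $\sum_{y\in K}F_y$ has the
minimum value $|K|-1$, attained at $u_y$ for each $y\in K$. At one such
minimizer choose subgradients of the $F_y$ that add up to zero. They give affine
functions $a_y\le F_y$ with $\sum_{y\in K}a_y\equiv|K|-1$. The functions
$f_y=1-a_y$ add up to $1$ and satisfy $f_y(u_j)\ge1-\ell(j,y)$ for all
$j\in[n]$. This forces \eqref{eq:def} for the set $\{u_1,\ldots,u_n\}$.

\textbf{(2)} Let $\{x_1,\ldots,x_n\}\subseteq\R^d$ be antipodal of rank
$k=\lceil\kappa\rceil$. Put $u_j=(x_j,1)\in\R^{d+1}$ and $u_\bot=0$, and let
$\tau$ denote the last coordinate. For each set $K$ of $k+1$ labels, extend the
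functions of \eqref{eq:def} to linear functions $f^K_y$ on $\R^{d+1}$, with
$\sum_{y\in K}f^K_y=\tau$. Writing $s_+=\max\{s,0\}$, define
\[
 \psi=(\tau-1)_++\max_K\sum_{y\in K}(-f_y^K)_+ ,\qquad
 F_y=\psi+\max_{K\ni y}\big(1-f^K_y-\beta(1-\tau)\big)_+ .
\]
The function $\psi$ vanishes at all points $u_j$, and $F_y(u_j)=\ell(j,y)$.

To check \eqref{eq:risk}, fix $\mu\in[\beta,1]$. We show that
$\sum_yp_yF_y\ge1-\mu$ for every distribution $p$ with all $p_y\le\mu$. It is
enough to treat the vertices of the polytope of these distributions. Such a
vertex has at most $\lceil1/\mu\rceil\le k+1$ non-zero entries, so it is
supported on some $K$. Then
\[
 \sum_{y\in K}p_yf_y^K\ \le\ \mu\sum_{y\in K}(f^K_y)_+\ \le\
 \mu\tau+\sum_{y\in K}(-f^K_y)_+ ,
\]
and therefore
\[
 \sum_yp_yF_y\ \ge\ 1-\mu+(\mu-\beta)(1-\tau)+(\tau-1)_+\ \ge\ 1-\mu .\qedhere
\]
\end{proof}

\begin{Corollary}~\\
We have $e(n,\frac12)=\lceil\log_2n\rceil$. For $\alpha\ge\frac12$ and
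$n\ge2^{\lceil\kappa\rceil}$,
\[
 \lfloor\kappa\rfloor\ln\frac n{\lfloor\kappa\rfloor}\ \le\ e(n,\alpha)\ \le\
 C\,\lceil\kappa\rceil\,\lambda(\lceil\kappa\rceil)\log_2n+1 .
\]
\end{Corollary}

\begin{proof}
The displayed bounds, as well as $e(n,\frac12)\ge\log_2n$, follow from
Propositions~\ref{prop:upper} and~\ref{prop:embed} and Theorem~\ref{thm:main}.
For the matching upper bound we recall the surrogate of \cite{RTA}. Choose
distinct points $u_y\in\{\pm1\}^d$ with $d=\lceil\log_2n\rceil$, put $u_\bot=0$,
and let $F_y(u)=\frac12\max_{1\le s\le d}(1-u_{y,s}u_s)_+$. Then
$F_y(u_j)=\ell(j,y)$, and $F_y+F_z\ge1$ for $y\ne z$. A distribution $p$ with
$\mu=\max\{\frac12,p_1,\ldots,p_n\}$ is a mixture of uniform distributions on
pairs, of total weight $2(1-\mu)$, and of one point mass. This gives
\eqref{eq:risk}.
\end{proof}

\section{Comments.}

\textbf{(1)} Is the rate of order exactly $1/k$? The factor $\lambda(k)$ enters
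our proof only through the harmonic sum in \eqref{eq:cells}. The denominator
$r+1$ there is possible because a light pair covers only an
$\varepsilon_r$-fraction of the cells. We cannot let $\varepsilon_r$ decrease
faster than geometrically, since the estimate for \eqref{eq:inside} needs
$t_r/\varepsilon_r=O(8^r)$.
\medskip

\textbf{(2)} The condition $n\ge2^k$ pays for the choice of the subsets
$J\subseteq L$ in Proposition~\ref{prop:random}(ii). For smaller $n$, passing to
a subset and using Section~\ref{subsec:one} gives
$\delta(n,k)=O(k^2\min\{\lambda(k),\log n\})$. We do not know the order of
$\delta(n,k)$ when $n$ is a fixed power of $k$.
\medskip

\textbf{(3)} We have made no attempt to optimize the constants, and they give no
improvement for small $k$. In particular, our argument does not determine the
rate for $k=2$.
\medskip

\textbf{(4)} The lower bounds of Section~\ref{sec:abstain} concern embeddings,
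in which each report is represented by one point. They do not apply to arbitrary
calibrated convex surrogates.

\end{document}
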